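# A counting proof that Lipschitz operators are not wild

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tapia-García proved that the linearization of a Lipschitz self-map is never a wild operator. We give a short proof based on one observation: if $k$ points meet each of $k$ disjoint balls, then none of them lies outside the balls. The proof does not need the map to fix the base point. We also give short, self-contained proofs of his two companion theorems on recurrent and escaping vectors, and we extend the main theorem to weighted Lipschitz operators.

## 1. Introduction

### Setting

Let $(M,d)$ be a metric space with base point $0$. Let $\mathrm{Lip}_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant, and let $\delta(x)\in \mathrm{Lip}_0(M)^*$ be evaluation at $x$. Thus $\delta(0)=0$ and $\|\delta(x)-\delta(y)\|=d(x,y)$. The Lipschitz-free space $\mathcal F(M)$ is the norm closure of
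$$V=\operatorname{span}\delta(M).$$

Throughout, $f:M\to M$ is Lipschitz. Its *linearization* is the bounded operator $T$ on $\mathcal F(M)$ given by
$$T\delta(x)=\delta(f(x))-\delta(f(0)).$$
When $f(0)=0$, this is the usual *Lipschitz operator* $\widehat f$.

For a continuous self-map $S$ of a metric space, $R_S$ denotes the set of *recurrent* points, that is, the points $z$ with $\liminf_n d(S^nz,z)=0$. The set of *escaping* vectors of $T$ is
$$A_T=\{\mu:\|T^n\mu\|\to\infty\}.$$
An operator $T$ is *wild* if $A_T$ and $R_T$ cover the space and both have nonempty interior. Augé [3] constructed wild operators on every infinite-dimensional separable Banach space.

### The theorems

The main theorem is the following.

**Theorem A.** *If $R_T$ has nonempty interior, then $V\cap A_T=\emptyset$. In particular, $A_T$ then has empty interior, so $T$ is never wild.*

Its two companions describe $R_T$ and $A_T$ in more detail.

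**Theorem B.** *Let $M$ be complete and $f(0)=0$, and suppose that $R_T$ has nonempty interior. Then $V\subset R_T$, so $R_T$ is dense and $R_f=M$. Moreover, $R_T=\mathcal F(M)$ in each of the following cases:*

1. *$M$ has at most countably many non-isolated points;*
2. *$M$ is a connected subset of $\mathbb R$.*

**Theorem C.** *Let $f(0)=0$ and $A_T\ne\emptyset$. Then $A_T$ is dense in each of the following cases:*

1. *$M$ is bounded;*
2. *the connected components of $M$ are bounded, and each ball meets only finitely many of them;*
3. *$M$ is a connected subset of $\mathbb R$;*
4. *$V\cap A_T\neq\emptyset$.*

### Previous work

For $f(0)=0$, these results are due to Tapia-García [6, Theorems 1.3–1.5 and Corollary 3.3]. We use the numbering of the arXiv version. He gives two proofs that $\widehat f$ is not wild.

- The first [6, Proposition 3.2] takes a recurrent vector with $\mathbb Q$-linearly independent coefficients. An inductive extraction of subsequences shows that each point of its support returns to itself. The support is then enlarged, keeping the coefficients independent.
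- The second [6, Theorem 5.4] separates bounded from unbounded orbits, finds an annulus free of orbit points, and chooses a perturbation for which certain subset sums of the coefficients do not vanish.

Both proofs use an arithmetic condition on the coefficients to control cancellation. Recently, Coine, Kaufmann, Petitjean and Tapia-García [4] showed that $T$ is not wild even when $f(0)\ne0$. I have consulted the statement of that result but not its proof, so the comparisons of method here are with [6].

### What is new

**Theorem A.** The proof in Section 2 only needs coefficients that are nonzero. It uses no rational independence, no subset sums and no successive extraction of subsequences. It never has to determine which point returns where. The same lines prove both the theorem of [6] and its extension in [4].

Counting points in disjoint balls is a familiar device. It underlies the fact that the vectors supported on at most $k$ points form a weakly closed set [1, Lemma 2.10]. The new observation is that this count alone excludes wildness.

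**Theorem B.** The proof in Section 3 avoids the transfinite induction, the theory of supports and the proof of injectivity of $\widehat f$ used in [6].

**Theorem C.** In Section 4, one construction replaces the case analysis of [6] for half-lines and the line. The other parts are condensed versions of the arguments in [6], included for completeness.

**Weighted operators.** The count still works when the coefficients change along the orbit. Section 5 uses this to show that weighted Lipschitz operators are not wild, which appears to be new.

No result from the references is used in the proofs.

## 2. Proof of the main theorem

Call a finite sum $w=\sum c_i\delta(y_i)$ *balanced* if $\sum c_i=0$. Since $\delta(0)=0$, every vector of $V$ can be written as a balanced sum. For a balanced sum and any $1$-Lipschitz function $\varphi:M\to\mathbb R$, the definitions give
$$\Big|\sum c_i\varphi(y_i)\Big|\le\|w\|,\qquad T^nw=\sum c_i\delta(f^ny_i).\tag{1}$$
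For the inequality, apply $w$ to $\varphi-\varphi(0)$. If $\varphi(0)=0$ and $f(0)=0$, then (1) also holds for unbalanced sums.

**Lemma 1.** *Let $u=\sum_{i=1}^k a_i\delta(x_i)$ and $w=\sum_{i=1}^k c_i\delta(y_i)$ be balanced sums. Suppose that the open balls $B(x_i,r)$ are pairwise disjoint and that*
$$\|u-w\|<r\min_i|a_i|.$$
*Then there is a permutation $\pi$ such that $y_i\in B(x_{\pi(i)},r)$ for all $i$.*

*Proof.* If some $B(x_j,r)$ contained no $y_i$, then testing $u-w$ against $\varphi=\max\{r-d(\cdot,x_j),0\}$ would give $\|u-w\|\ge r|a_j|$. So each of the $k$ disjoint balls contains one of the $k$ points $y_i$. Hence each contains exactly one, and no point is left over. ∎

*Proof of Theorem A.* Let $v\in V\setminus\{0\}$. Since $V$ is dense, we can pick $u\in V\cap\operatorname{int}R_T$. Write both vectors as balanced sums over the same distinct points,
$$u=\sum_{i=1}^k a_i\delta(x_i),\qquad v=\sum_{i=1}^k b_i\delta(x_i),\tag{2}$$
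omitting any point at which both coefficients vanish. Replacing $u$ by $u+\varepsilon v$ for a small $\varepsilon>0$, we may assume that every $a_i$ is nonzero.

Choose $r>0$ so that the balls $B(x_i,r)$ are disjoint. Since $u$ is recurrent, $\|u-T^nu\|<r\min_i|a_i|$ for infinitely many $n$. For each such $n$, Lemma 1 puts all the points $f^nx_i$ inside these balls. Therefore
$$\|T^nv\|\le\sum_i|b_i|\,d(0,f^nx_i)\le\Big(r+\max_j d(0,x_j)\Big)\sum_i|b_i|$$
for infinitely many $n$, and $v\notin A_T$. Thus $A_T$ misses the dense set $V$. ∎

This completes the proof that there is no wild Lipschitz operator. The remaining sections prove the companion results.

## 3. Proof of Theorem B

The next lemma removes the permutation in Lemma 1. A similar iteration occurs in the proof of [6, Theorem 3.20]. Part (b) is classical; see [5].

**Lemma 2.** *Let $S$ be a continuous self-map of a metric space $Z$.*

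*(a) Let $\sigma:Z\to Z$ be continuous, commute with $S$, and satisfy $\sigma^p=\mathrm{id}$ for some $p\geq1$. If $S^{n_j}z\to\sigma z$ for some $n_j\to\infty$, then $z\in R_S$.*

*(b) $R_S\subset R_{S^m}$ for every $m\ge1$.*

*Proof.* (a) The set $\Omega$ of cluster points of the sequence $(S^nz)$ is closed and $S$-invariant, and it contains $\sigma z$. If $\sigma^iz\in\Omega$, then $\sigma^{i+1}z=\lim_jS^{n_j}\sigma^iz\in\Omega$. Hence $z=\sigma^pz\in\Omega$.

(b) Given $z\in R_S$, choose $n_j\to\infty$ in a single residue class $q$ modulo $m$ such that $S^{n_j}z\to z$. Apply (a) to the point $(z,0)$ of $Z\times\mathbb Z/m\mathbb Z$, with the map $(y,t)\mapsto(Sy,t+1)$ and with $\sigma(y,t)=(y,t+q)$. Recurrence of $(z,0)$ means that $z\in R_{S^m}$. ∎

**The inclusion $V\subset R_T$.** Given $v\in V\setminus\{0\}$, take a recurrent $u$ as in (2), with all $a_i\neq0$. Apply Lemma 1 to $u$ and $T^{n_j}u$, with radii $r_j\to0$ and suitable return times $n_j\to\infty$. Some permutation $\pi$ occurs for infinitely many $j$. Along these $j$,
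$$f^{n_j}x_i\to x_{\pi(i)}\qquad(1\le i\le k).$$
Permuting coordinates commutes with $f\times\dots\times f$ on $M^k$. By Lemma 2(a), the tuple $(x_1,\dots,x_k)$ is recurrent for this map. Since
$$\|T^nv-v\|\le\sum_i|b_i|\,d(f^nx_i,x_i),$$
the vector $v$ is recurrent. Taking $v=\delta(x)$ gives $R_f=M$.

**Case 1.** We first show that every $x\in M$ is periodic. Let $K$ be the closure of its orbit. If $K$ had no isolated point, it would be countable by hypothesis, which contradicts Baire's theorem. An isolated point of $K$ belongs to the orbit of $x$, and it is periodic because it is recurrent. So the orbit of $x$ is finite. Since $x$ is recurrent, it is periodic.

Now pick $u\in V\cap\operatorname{int}R_T$. By periodicity, $T^mu=u$ for some $m\geq 1$. For any $\mu\in\mathcal F(M)$ and small $\varepsilon>0$, Lemma 2(b) gives $u+\varepsilon\mu\in R_{T^m}$. Since $T^m$ fixes $u$, it follows that $\mu\in R_{T^m}\subset R_T$.

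**Case 2.** If $f(x)=f(y)$, then $T$ annihilates the recurrent vector $\delta(x)-\delta(y)$, so $x=y$. Thus $f$ is a continuous injection of an interval, and $f^2$ is increasing. Every orbit of $f^2$ is therefore monotone. By Lemma 2(b), every point is recurrent for $f^2$, so these orbits are constant. Hence $f^2=\mathrm{id}$ and $T^2=I$. ∎

## 4. Proof of Theorem C

**Case 4.** Let $v\in V\cap A_T$, and let $U\subset\mathcal F(M)$ be nonempty and open. Pick $u\in V\cap U$, and write $u$ and $v$ as in (2), now without requiring the sums to be balanced. After moving $(a_i)$ slightly to avoid finitely many hyperplanes, we have
$$\gamma:=\min_{\emptyset\ne I\subset\{1,\dots,k\}}\Big|\sum_{i\in I}a_i\Big|>0.$$
Put $\rho_n=\max_i d(0,f^nx_i)$. Then $\rho_n\to\infty$, because $\|T^nv\|\le\rho_n\sum|b_i|$.

When $\rho_n>0$, the numbers $d(0,f^nx_i)$ cut $[0,\rho_n]$ into at most $k$ intervals. Let $[s,t]$ be a longest one, and set
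$$\varphi=\min\{\max\{d(0,\cdot)-s,0\},\,t-s\}.$$
At the points $f^nx_i$, this function takes only the values $0$ and $t-s$, and it takes the latter at least once. By (1),
$$\|T^nu\|\ge\gamma(t-s)\ge\gamma\rho_n/k\to\infty.$$
So $U$ meets $A_T$.

**Case 1.** Suppose more generally that every orbit of $f$ is bounded. Then every vector of $V$ has a bounded $T$-orbit. Hence, for any $\mu\in A_T$, the dense set $\mu+V$ lies in $A_T$.

In the two remaining cases we may therefore assume that some $x\in M$ has an unbounded orbit.

**Case 2.** The map $f$ sends each component into a component. If the orbit of $x$ visited a component twice, it would stay in finitely many components and so be bounded. Hence it visits each component at most once, and each ball finitely often. Thus $\delta(x)\in A_T$, and Case 4 applies.

**Case 3.** After a translation and possibly a reflection, the base point is the real number $0$ and the orbit of $x$ is unbounded above. Then $[0,\infty)\subset M$, and some iterate $g=f^m$ satisfies $g(y)>y$ at some $y>0$.

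Let $(\alpha,\beta)$ be a component of the open set $\{t>0:g(t)>t\}$, where $0\le\alpha<\beta\le\infty$. Then $g(\alpha)=\alpha$, and $g(\beta)=\beta$ if $\beta$ is finite.

*Claim: for each $t\in(\alpha,\beta)$ there is $z\in(\alpha,t]$ with $g^nz\to\beta$.*

If the $g$-orbit of $t$ stays below $\beta$, then it increases to a fixed point or to infinity. Its limit must be $\beta$, so we take $z=t$. Otherwise $g^n\alpha=\alpha<\beta\le g^nt$ for some $n$. The intermediate value theorem then gives $z\in(\alpha,t]$ with $g^nz=\beta$, and $\beta$ is fixed. This proves the claim.

Choose such points $z_j$ with $0<z_j-\alpha\le2^{-j}$, and put
$$\mu=\sum_{j\ge1}\big(\delta(z_j)-\delta(\alpha)\big)\in\mathcal F(M),\qquad \varphi(t)=\min\{\max\{t-\alpha,0\},1\}.$$
For any $v=\sum b_i\delta(x_i)\in V$, testing against $\varphi$ gives
$$\|T^{mn}(\mu+v)\|\ge\sum_{j\ge1}\varphi(g^nz_j)-\sum_i|b_i|.$$
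Each term of the infinite sum is nonnegative and tends to $\min\{\beta-\alpha,1\}>0$ as $n\to\infty$. So the right side tends to infinity, and $\mu+V\subset A_{T^m}$.

Finally, $A_{T^m}\subset A_T$, because $\|T^{mn}w\|\le\|T^i\|\,\|T^{mn-i}w\|$ for $0\le i<m$ and $n\geq1$. Hence $A_T$ is dense. ∎

## 5. Weighted Lipschitz operators

A *weighted Lipschitz operator* [2] is a bounded operator of the form $\delta(x)\mapsto\omega(x)\delta(f(x))$, where $\omega$ is a scalar function. Weights need not preserve arithmetic conditions on coefficients, but Lemma 1 imposes none.

**Theorem D.** *Let $W$ be a bounded operator on $\mathcal F(M)$ that sends each $\delta(x)$ to a scalar multiple of some $\delta(y)$. If $R_W$ has nonempty interior, then $V\subset R_W$. In particular, $W$ is never wild.*

*Proof.* Let $v\in V\setminus\{0\}$. By density and a small perturbation, there is a recurrent vector $u=\sum_{i=1}^ka_i\delta(x_i)$ such that:

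- the points $x_1,\dots,x_k$ are distinct and different from $0$;
- $v$ lies in the span of the $\delta(x_i)$;
- the numbers $a_1,\dots,a_k$ and $a_0:=-\sum_{i=1}^k a_i$ are all nonzero.

For $1\le i\le k$, put $e_i=a_i\delta(x_i)$ and write $W^ne_i=c_{n,i}\delta(y_{n,i})$. Balance the sums for $u$ and $W^nu$ by adding a term at $x_0=y_{n,0}=0$.

As in Section 3, Lemma 1 gives a permutation $\pi$ and a sequence of times $n\to\infty$ along which $W^nu\to u$ and $y_{n,i}\to x_{\pi(i)}$ for all $i$. Since $y_{n,0}=x_0$, we have $\pi(0)=0$.

Fix $r>0$ so that the balls $B(x_j,r)$, $0\le j\le k$, are disjoint. For $i\geq 1$, test $W^nu\to u$ against $\varphi=\max\{r-d(\cdot,x_{\pi(i)}),0\}$. Along our sequence this gives
$$c_{n,i}\,\varphi(y_{n,i})\to a_{\pi(i)}r.$$
Since $\varphi(y_{n,i})\to r$, we get $c_{n,i}\to a_{\pi(i)}$, and hence $W^ne_i\to e_{\pi(i)}$.

By Lemma 2(a), the tuple $(e_1,\dots,e_k)$ is recurrent for $W\times\dots\times W$. So every linear combination of the $e_i$ is recurrent for $W$, and $v$ is one of them. ∎

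## References

1. A. Abbar, C. Coine and C. Petitjean, *On the dynamics of Lipschitz operators*, Integral Equations Operator Theory **93** (2021); arXiv:2011.10800.
2. A. Abbar, C. Coine and C. Petitjean, *A pre-adjoint approach on weighted composition operators between spaces of Lipschitz functions*, arXiv:2304.12173.
3. J.-M. Augé, *Linear operators with wild dynamics*, Proc. Amer. Math. Soc. **140** (2012), 2103–2116.
4. C. Coine, P. L. Kaufmann, C. Petitjean and S. Tapia-García, *Invariant subspaces for free linearizations of Lipschitz maps*, arXiv:2609.02213 (2026).
5. P. Erdős and A. H. Stone, *Some remarks on almost periodic transformations*, Bull. Amer. Math. Soc. **51** (1945), 126–130.
6. S. Tapia-García, *Recurrence and vectors escaping to infinity for Lipschitz operators*, J. Math. Anal. Appl. **530** (2024), no. 2, 127658; arXiv:2304.14561.
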